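# A stochastic fixed point equation for weighted minima with random weights of either sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $W\overset{d}{=}\min_{j\le N}T_jW_j$ for real random weights $T_j$ with continuous distributions and bounded $N$. Its solutions are known for positive weights. The essentially new case is that in which all weights are negative with positive probability. Under a nondegeneracy condition on the signs and one moment condition, we show that a solution is determined up to scaling by the probabilities of its two signs and by two constants describing its behavior at zero and at infinity. If the expected number of positive weights is less than one, no moment condition is needed, there is at most one nontrivial solution up to scaling, and we give a necessary and sufficient condition for its existence. For a fixed number of negative weights, the condition is that the value of an associated game does not decay exponentially. Two features of the positive case are lost: a characteristic exponent does not guarantee a solution, and there may be a continuum of solutions that are not scalings of each other.

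## 1. Introduction

Let $T=(T_1,\dots,T_N)$ be a random vector of nonzero real weights, possibly of random length, and consider

$$W\overset{d}{=}\min_{1\le j\le N}T_jW_j,\tag{1.1}$$

where $W,W_1,W_2,\dots$ are i.i.d., real-valued and independent of $T$. We want to find the set $\mathfrak F_T$ of all distributions $F\ne\delta_0$ of $W$ that satisfy (1.1). Replacing $W$ with $-W$ gives the corresponding equation for the maximum. Applications of such equations are surveyed in [1].

Alsmeyer and Rösler [7] analyzed deterministic weights and left random weights as an open problem. For positive weights, after work in [17] and [6], the problem was settled by Alsmeyer, Biggins and Meiners [3]; see also [4]. For bounded $N$ and nonlattice weights, positive solutions exist as soon as $\mathbb E\sum_jT_j^{-\alpha}=1$ for some $\alpha>0$. They are Weibull mixtures and are unique up to scaling. For the additive analog of (1.1), real weights were treated in [16].

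For the minimum with negative weights, the results known to us concern deterministic $T$ only. Section 5 of [7] reduces this case to a minimax equation, which arises in game tree evaluation [2] and is studied in [5]. The difficulty is that a negative weight turns a minimum into a maximum, so that the multiplicative martingales of [3] are not available.

Let $N^+$ be the number of positive weights. We assume throughout:

(A1) $2\le N\le n$ for a constant $n$, and no $|T_j|$ has an atom.

There are three cases:

(S1) $N^+=N$ a.s.;

(S2) $N^+\ge1$ a.s., but $\mathbb P(N^+<N)>0$;

(S3) $\mathbb P(N^+=0)>0$.

Case (S1) is that of [3], and (S2) reduces to it. Our subject is (S3), where every solution takes both signs. We use a nondegeneracy condition (A2), which involves only the signs of the weights, and a moment condition (A3), which is void if $\mathbb EN^+<1$. Both are stated in Section 2. The results are as follows.

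1. A solution has a *sign vector* $(\mathbb P(W>0),\mathbb P(W<0))$, taken from a finite set, and two constants $A_0,A_\infty\ge0$ describing its behavior at zero and at infinity. These data determine the solution, except that a scale factor remains free if both constants vanish (Theorem 4.3).
2. If $\mathbb EN^+<1$, there is at most one solution up to scaling, and a variational criterion decides whether it exists (Theorem 5.2).
3. For a fixed number of negative weights, a solution exists if and only if the exponential growth rate of a minimax game value is nonnegative (Theorem 6.1). The existence of a characteristic exponent is necessary but not sufficient (Example 6.2).
4. Both constants can be free parameters, so uniqueness up to scaling can fail even for bounded weights with densities (Theorem 7.1).

Weights with atoms, unbounded $N$ and the sign laws excluded by (A2) are not covered. In the one situation where two free parameters can occur, we do not have a general existence criterion.

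On a logarithmic scale, (1.1) describes a standing wave of an order-preserving but nonconcave system, and several of our tools come from the theory of such waves. We use the sliding method [8] and the derivation of uniqueness from asymptotics [13, 10, 12]. The obstacle iteration is that of [21, 18, 22], and the exponential barriers in Section 7 are of the classical kind. Example 6.2 reflects what is known as a pushed front [19]. The use of ladder heights follows [9]. Here they yield a maximum principle that needs no moment assumption at zero.

Section 2 rewrites the equation and disposes of (S2). Section 3 contains the analysis at zero and at infinity. Uniqueness and existence are proved in Sections 4 and 5. The last two sections treat negative weights and the two-parameter example.

## 2. Basic results and simple cases

Let $\sigma_j\in\{+,-\}$ be the sign of $T_j$ and put $S_j=\log|T_j|$. Sums and products over $j$ run from $1$ to $N$, and indices $i,k\in\{+,-\}$ are multiplied like signs. Pairs $u=(u_+,u_-)$ are compared componentwise, with $<$ meaning strict inequality in both components. We write $|u|=u_++u_-$. Positive constants $C,c$ may change from line to line.

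The *profile* of $W$ is the pair $u_\pm(x)=\mathbb P(\pm W>e^x)$. Equation (1.1) is equivalent to $u=Qu$, where

$$Q_iu(x)=\mathbb E\,\Phi_i\big((u_{i\sigma_j}(x-S_j))_j\big),\qquad \Phi_+(z)=\prod_jz_j,\quad \Phi_-(z)=1-\prod_j(1-z_j).\tag{2.1}$$

The map $Q$ preserves order, commutes with translations and is continuous under pointwise convergence. By (A1), $Qv$ is continuous whenever $v$ is monotone. We call $v$ a *subsolution* if $Qv\ge v$ and a *supersolution* if $Qv\le v$. Suprema and upper limits of subsolutions are subsolutions.

An *equilibrium* is a constant pair $a$ with $Qa=a$ and $|a|\le1$. The sign vector $u(-\infty)$ of a solution is an equilibrium. (For negative weights, these are the equations of the Galton–Watson games of [15].) The first component of $Qa=a$ reads

$$a_+=\gamma(a_+,a_-),\qquad \gamma(s,t)=\mathbb E\,s^{N^+}t^{N-N^+}.$$

**Proposition 2.1.** *In case* (S2), *$\mathfrak F_T$ consists of the solutions on $(-\infty,0]$ of the equation formed with the positive weights alone.*

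**Proof.** If $a_+>0$, then $a_-<1$ and $a_+\le a_+\mathbb E\,a_-^{N-N^+}<a_+$, which is absurd. So $W\le0$. For such $W$, negative weights give nonnegative terms in (1.1), and a nonpositive term is always present. □

From now on we assume (S3).

**Lemma 2.2.** *Every equilibrium $a\neq0$ lies in $(0,1)^2$, and distinct equilibria are strictly ordered. The largest one, $\bar a$, is the only one with $|\bar a|=1$. Moreover, $\partial_s\gamma(a)<1$ for every equilibrium.*

**Proof.** Since $\gamma(0,1)>0$, we have $a_-<1$. If $a_-=0$, then $a_+\le a_+^2$ and $\gamma(1,0)<1$ give $a=0$, where $\partial_s\gamma=0$.

For $0<t<1$, the function $\gamma(s,t)-s$ is convex in $s$, positive at $s=0$ and negative at $s=1$. It therefore has a single zero, its slope there is negative, and the zero increases strictly with $t$. On the line $|a|=1$ the two components of $Qa=a$ are equivalent, and $\gamma(s,1-s)-s$ changes sign on $[0,1]$. □

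For an equilibrium $a$, put $a^{(i)}=(a_{i\sigma_j})_j$ and $\pi_{ij}=\partial_j\Phi_i(a^{(i)})$. Define

$$M_{ik}(\theta)=\mathbb E\sum_j\pi_{ij}\mathbf 1_{\{i\sigma_j=k\}}|T_j|^{-\theta},\qquad m_a=M_{--}+M_{-+}\sum_{l\ge0}M_{++}^l\,M_{+-},$$

with $0\cdot\infty=0$. The matrix $M(0)$ is the derivative at $a$ of $Q$ acting on constants, and $M_{++}(0)<1$ by Lemma 2.2. For $a=0$ we have $\pi_{+j}=0$ and $\pi_{-j}=1$, so

$$m_0(-\theta)=\mathbb E\sum_{j:\,T_j>0}T_j^\theta,\qquad m_0(0)=\mathbb EN^+.$$

We call $a$ *stable* if $m_a(0)<1$ and *unstable* if $m_a(0)>1$. Our remaining assumptions are:

(A2) every equilibrium is stable or unstable;

(A3) if $\mathbb EN^+>1$ and $\alpha>0$ is the smallest solution of $m_0(-\alpha)=1$, then $\mathbb E\sum_j|T_j|^\alpha<\infty$.

Since $\det(I-M(0))=(1-M_{++}(0))(1-m_a(0))$, condition (A2) makes the equilibria isolated and hence finite in number. Perturbing the first entry of the vector $(M_{+-}(0)/(1-M_{++}(0)),1)$ gives a vector $\zeta>0$ such that

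$$M(0)\zeta<\zeta\ \text{ if $a$ is stable},\qquad M(0)\zeta>\zeta\ \text{ if $a\ne0$ is unstable}.\tag{2.2}$$

## 3. The characteristic exponents of $T$

Let $u$ be the profile of some $F\in\mathfrak F_T$ with sign vector $a$. It has two ends, which we treat together.

- For the *end at zero*, put $f(y)=a-u(-y)$, $Z_j=S_j$, $\widetilde\Phi_i(z)=\Phi_i(a^{(i)})-\Phi_i(a^{(i)}-z)$ and $m=m_a$.
- For the *end at infinity*, put $f=u$, $Z_j=-S_j$, $\widetilde\Phi_i=\Phi_i$ and $m(\theta)=m_0(-\theta)$.

An end is called stable or unstable according to its equilibrium, $a$ or $0$, and the $\pi_{ij}$ refer to that equilibrium. At either end, $f$ is continuous, decreases from $a$ to $0$, and satisfies

$$f=\widetilde Qf,\qquad \widetilde Q_if(y)=\mathbb E\,\widetilde\Phi_i\big((f_{i\sigma_j}(y+Z_j))_j\big).\tag{3.1}$$

The function $\widetilde\Phi_i$ is affine in each variable, vanishes at $0$, and obeys

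$$0\le\partial_j\widetilde\Phi_i(z)\le1,\qquad |\partial_j\widetilde\Phi_i(z)-\pi_{ij}|\le\sum_lz_l.\tag{3.2}$$

Introduce the finite measures

$$\nu_{ik}=\mathbb E\sum_j\pi_{ij}\mathbf 1_{\{i\sigma_j=k\}}\delta_{Z_j},\qquad \Lambda=\sum_{l\ge0}\nu_{++}^{*l},\qquad \nu=\nu_{--}+\nu_{-+}*\Lambda*\nu_{+-}.$$

Then $\nu$ has no atoms, $\nu_{-+}\ne0$, and $m(\theta)=\int e^{-\theta z}\nu(dz)$. For a measure $\mu$, write $\mu\varphi(y)=\int\varphi(y+z)\mu(dz)$. If bounded functions satisfy $w_i\le\sum_k\nu_{ik}w_k+\rho_i$, then

$$w_+\le\Lambda(\nu_{+-}w_-+\rho_+),\qquad w_-\le\nu w_-+\rho_-+\nu_{-+}\Lambda\rho_+.\tag{3.3}$$

The same holds with equalities throughout.

**Lemma 3.1.** *At both ends, $f>0$ everywhere.*

**Proof.** Let $y_i=\sup\{y:f_i(y)>0\}$. Restricting (3.1) to the event $\{N^+=0\}$ shows that $y_{-i}=\infty$ implies $y_i=\infty$.

Suppose both are finite. Then $\widetilde\Phi_i$ vanishes a.s. at the point $z_j=f_{i\sigma_j}(y_i+Z_j)$. Being a monotone polynomial, it vanishes at every point whose coordinates are zero wherever those of $z$ are. By (3.2),

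$$f_i(y_i-\delta)\le\max_kf_k(y_k-\delta)\;\mathbb E\sum_j\mathbf 1_{\{0\le y_i+Z_j-y_{i\sigma_j}\le\delta\}}.$$

The expectation tends to $0$ as $\delta\downarrow0$. Taking the maximum over $i$ gives a contradiction. □

**Lemma 3.2.** *At an unstable end, $m(\alpha)=1$ has a smallest positive solution $\alpha$, the characteristic exponent of this end. For $0\le\theta<\alpha$ we have $|f(y)|\le C_\theta e^{-\theta y}$ on $\mathbb R$. Moreover, $f_+(y)\le Cf_-(y-C)$ for large $y$, and*

$$\mathbb E\sum_je^{-\alpha Z_j}<\infty,\qquad \int e^{-\alpha z}\Lambda(dz)<\infty.\tag{3.4}$$

**Proof.** Define $\nu^K_{ik}$ like $\nu_{ik}$, with the expectation restricted to $\{\max_j|Z_j|\le K\}$. The positive $\pi_{ij}$ are bounded away from $0$. So (3.2) gives, for any $K$ and $\varepsilon>0$,

$$f_i(y)\ge(1-\varepsilon)\sum_k\nu^K_{ik}f_k(y)\quad\text{for all large }y.$$

This proves the bound on $f_+$ in terms of $f_-$.

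Suppose $m>1$ on $[0,\theta_1]$. Substitute the inequality for $f_+$ repeatedly into itself, and then into the one for $f_-$. By monotone convergence and compactness, we obtain $\delta>0$, $y_0$ and a measure $\nu'$ on some interval $[-L,L]$ such that

$$f_-\ge\nu'f_-\ \text{ on }[y_0,\infty),\qquad \int e^{-\theta z}\nu'(dz)\ge1+2\delta\ \text{ for }0\le\theta\le\theta_1.$$

For such $\theta$ and large $Y$, the integral $I_\theta(Y)=\int_{y_0}^Ye^{\theta y}f_-(y)\,dy$ satisfies

$$I_\theta(Y)\ge(1+2\delta)\big(I_\theta(Y-L)-I_\theta(y_0+L)\big).$$

Hence $I_\theta$ is either bounded or grows at an exponential rate of at least $L^{-1}\log(1+\delta)$. Let $\theta^*\ge0$ be the abscissa of convergence of $I_\theta(\infty)$. For $\theta>\theta^*$, the function $I_\theta$ is unbounded and grows at a rate of at most $\theta-\theta^*$. It follows that $\theta^*\ge\theta_1$. By monotonicity, $f_-(y)=O(e^{-\theta y})$ for $\theta<\theta^*$.

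If $m>1$ on all of $[0,\infty)$, then $\theta^*=\infty$ and $\nu$ charges $(-\infty,0)$. The same substitution then gives $f_-(y)\ge cf_-(y-\eta)$ for some $\eta>0$ and all large $y$. As $f_->0$, this contradicts $\theta^*=\infty$. Thus $\alpha$ exists, by convexity of $m$ and $m(0)<\infty$, and $\theta^*\ge\alpha$.

At zero, all $\pi_{ij}$ are positive and $\nu_{+-}\ne0$, so (3.4) follows from $m(\alpha)=1$. At infinity, $\Lambda=\delta_0$ and (3.4) is (A3). □

At an unstable end, let $(\Sigma_l)_{l\ge0}$ be the random walk started at $0$ whose step $X$ has law $e^{-\alpha z}\nu(dz)$. We have $\mathbb Ee^{tX}=m(\alpha-t)\in(1,\infty)$ for $0<t\le\alpha$, so $\mathbb EX\ge0$. Hence $\tau=\inf\{l:\Sigma_l>0\}$ is a.s. finite. Put

$$H=\Sigma_\tau,\qquad h(t)=\mathbb E\sum_{l<\tau}\mathbf 1_{\{\Sigma_l\ge-t\}}.$$

We use the following facts from fluctuation theory; see [14, Chapter XII] and [20]. The function $h$ is the renewal function of the descending ladder heights. In particular, it is subadditive on $[0,\infty)$, $h(y+t)/h(y)\to1$ as $y\to\infty$, and $h$ is bounded if $\mathbb EX>0$. Also, $\mathbb Eh(t+X)\le h(t)$ for $t\ge0$.

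Finally, let $U$ be the renewal measure of the ascending ladder heights and let $\tau_t=\inf\{l:\Sigma_l<-t\}$. Splitting the path at its minimum gives, for $g\geq 0$,

$$\mathbb E\sum_{l<\tau_t}g(\Sigma_l)=\int_{[0,t]}\int g(z-s)\,U(dz)\,h(ds)\le C\,h(t)\,\|g\|_*,\tag{3.5}$$

where $\|g\|_*=\int\sup_{|s|\le1}|g(y+s)|\,dy$.

**Proposition 3.3.** *At an unstable end, the limit*

$$A=\lim_{y\to\infty}\frac{f_-(y)}{e^{-\alpha y}h(y)}$$

*exists in $[0,\infty)$.*

**Proof.** By (3.2), $f_i=\sum_k\nu_{ik}f_k+\rho_i$ with $|\rho_i(y)|\le n\,\mathbb E\sum_j|f(y+Z_j)|^2$. By (3.3) and Lemma 3.2, the function $\phi(y)=e^{\alpha y}f_-(y)$ satisfies

$$\phi(y)=\mathbb E\phi(y+X)+g(y),\qquad \int|g|<\infty,\qquad |g(y)|\le Ce^{\alpha y}.$$

Since $\phi$ is bounded on left half lines, we may stop the walk at $\tau$ and obtain

$$\phi(y)=\mathbb E\phi(y+H)+\int g(y-t)\,h(dt).\tag{3.6}$$

Now $\mathbb P(H>z)=\int\mathbb P(X>z+t)\,h(dt)\le Ce^{-\alpha z}$ and $\phi(y)\le Ce^{\alpha y/2}$. So $J(y)=\mathbb E\int_y^{y+H}\phi$ is finite and vanishes at $-\infty$. Integration of (3.6) gives

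$$J(y)=-\int g(x)\,h(y-x)\,dx.$$

By subadditivity of $h$ and dominated convergence, $J(y)/h(y)\to B:=-\int g$.

As $f_-$ is monotone, $\phi(y)\le CJ(y-\delta)$ for any fixed $\delta>0$ with $\mathbb P(H>\delta)>0$. Thus $\phi=O(h)$ at infinity.

By Helly's theorem, every sequence tending to $\infty$ has a subsequence $(y_l)$ along which $\phi(y_l+z)/h(y_l)$ converges pointwise to a bounded function $\psi(z)$. Dominated convergence gives $\mathbb E\int_z^{z+H}\psi=B$ for all $z$. Hence $\psi(z)=\mathbb E\psi(z+H)$ a.e. Since $H$ is nonlattice, the Choquet–Deny theorem [11] shows that this bounded function is a.e. constant. As $e^{-\alpha z}\psi(z)$ is monotone, $\psi\equiv B/\mathbb EH$. □

At a stable end we put $A=0$. The next lemma is the maximum principle on which the rest of the paper is based.

**Lemma 3.4.** *Consider either end. Let $f$ be a nonincreasing pair with values in $[0,a]$ such that $f\le\widetilde Qf$ and $f(\infty)=0$. If the end is unstable, assume that $f$ comes from an element of $\mathfrak F_T$. Then there is $R_0$, depending only on $f$ and $T$, with the following property.*

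*Let $f'$ have values in $[0,a]$ and satisfy $f'\ge\widetilde Qf'$. Put $w=(f-f')^+$, and at an unstable end assume $w_-(y)=o(e^{-\alpha y}h(y))$. If $R\ge R_0$ and $w=0$ on $[R-R_0,R]$, then*

$$\sup_{y>R}|w(y)|\le\tfrac12\sup_{y<R}|w(y)|.$$

**Proof.** Since $f-w=\min(f,f')$, we have $w\le\widetilde Qf-\widetilde Q(f-w)$. Let $\omega=\sup_{y<R}|w(y)|$ and $\hat w=w\mathbf 1_{(R,\infty)}$. By (3.2), $\hat w_i\le\sum_k\nu_{ik}\hat w_k+\rho$, where

$$\rho(y)=\mathbf 1_{\{y>R\}}\,\mathbb E\Big[\sum_{j,l}|\hat w(y+Z_j)|\,|f(y+Z_l)|+\omega\sum_j\mathbf 1_{\{y+Z_j<R-R_0\}}\Big].\tag{3.7}$$

At a stable end, (3.3) gives $\sup|\hat w|\le C\sup\rho$. For large $R_0$ this is at most $\frac13(\sup|\hat w|+\omega)$, which proves the claim.

Let the end be unstable. The constants below do not depend on $R$, $R_0$ or $f'$. Put $\chi(y)=(1+y-R)\mathbf 1_{\{y>R\}}$ and

$$D=\sup_{y>R}\frac{e^{\alpha y}|\hat w(y)|}{\chi(y)}.$$

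This is finite by Lemma 3.2 and Proposition 3.3. Using $|f(y)|\le Ce^{-\alpha y/2}$, we get

$$e^{\alpha y}|\hat w(y+Z_j)|\,|f(y+Z_l)|\le CD\,e^{-\alpha(Z_j+Z_l)/2}\,\chi(y+Z_j)\,e^{-\alpha(y+Z_j)/2}.$$

The norm $\|\cdot\|_*$ is translation invariant. So (3.4) shows that $g(y)=e^{\alpha y}\rho(y)$ satisfies

$$\|g\|_*\le C\big(e^{-\alpha R/2}D+e^{\alpha(R-R_0)}\omega\big).\tag{3.8}$$

By (3.3), the function $\psi(y)=e^{\alpha y}\hat w_-(y)$ obeys $\psi(y)\le\mathbb E\psi(y+X)+g'(y)$ for some $g'\ge0$ with $\|g'\|_*\le C\|g\|_*$. It vanishes on $(-\infty,R]$. For $y>R$, iteration yields

$$\psi(y)\le\mathbb E\big[\psi(y+\Sigma_l);\,l<\tau_{y-R}\big]+\mathbb E\sum_{p<\tau_{y-R}}g'(y+\Sigma_p).$$

For each $\varepsilon>0$, $\psi$ is at most $\varepsilon h(\cdot-R)$ plus a bounded function of compact support. Since $h$ is superharmonic for the killed walk, the first term on the right tends to $0$ as $l\to\infty$. By (3.5), $\psi\le C\|g\|_*\chi$.

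The first inequality in (3.3) gives the same bound for $e^{\alpha y}\hat w_+(y)$. Here we use $\sup|g|\le\|g\|_*$ and $\int(1+z^+)e^{-\alpha z}\mu(dz)<\infty$ for $\mu=\Lambda$ and $\mu=\Lambda*\nu_{+-}$. Thus $D\le C\|g\|_*$.

For large $R_0$, (3.8) now gives $D\le Ce^{\alpha(R-R_0)}\omega$. Therefore $\sup|\hat w|\le Ce^{-\alpha R}D\le Ce^{-\alpha R_0}\omega\le\omega/2$. □

**Corollary 3.5.** *If all $Z_j$ are a.s. positive, then the end is unstable and $A>0$.*

**Proof.** Otherwise, run the last proof with $f'=0$. Values of $w$ on $(-\infty,R]$ do not enter $\widetilde Q$ on $(R,\infty)$. So $w$ need not vanish anywhere, and the term with $\omega$ in (3.7) is absent. We obtain $f=0$ on $(R,\infty)$, contrary to Lemma 3.1. □

## 4. Uniqueness of solutions

We mark the two ends by the subscripts $0$ and $\infty$. By Proposition 3.3, every $F\in\mathfrak F_T$ has constants

$$A_0(F)=\lim_{t\downarrow0}\frac{F([-t,0))}{t^{\alpha_0}h_0(\log(1/t))},\qquad A_\infty(F)=\lim_{t\to\infty}\frac{F((-\infty,-t))}{t^{-\alpha_\infty}h_\infty(\log t)},$$

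with the value $0$ at a stable end. Write $v^s=v(\cdot+s)$. Passing from a profile $u$ to $u^s$ rescales $W$. It multiplies $A_0$ by $e^{\alpha_0s}$ and $A_\infty$ by $e^{-\alpha_\infty s}$.

We say that $v\le v'$ *touch* if $v_i(x)=v'_i(x)$ for some $i$ and $x$.

**Lemma 4.1.** *Let $v\le v'$ be a continuous subsolution and a continuous supersolution, one of which is the profile of an element of $\mathfrak F_T$. Suppose they touch.*

*If some $S_j$ is positive with positive probability, then $v_-=v'_-$ along a sequence tending to $-\infty$. If some $S_j$ is negative with positive probability, the same holds along a sequence tending to $+\infty$. If both signs occur, then $v=v'$.*

**Proof.** At a point of contact, $Q_iv(x)=Q_iv'(x)$. By Lemma 3.1 the profile has values in $(0,1)$, where all partial derivatives of $\Phi_i$ are positive. Hence $v_{i\sigma_j}(x-S_j)=v'_{i\sigma_j}(x-S_j)$ a.s. for all $j$.

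Since negative weights occur, both closed sets $\{v_\pm=v'_\pm\}$ are nonempty. Each is invariant under $x\mapsto x-2s$ for every $s$ in the support of $\mathbb E\sum_j\delta_{S_j}$. This support has no isolated points, so it generates a dense semigroup if it contains numbers of both signs. □

**Proposition 4.2.** *Let $v\not\equiv0$ be a subsolution and $v'\not\equiv a$ a supersolution, both continuous and nonincreasing with values in $[0,a]$, such that $v(\infty)=0$ and $v'(-\infty)=a$. Suppose that one of them is the profile of an element of $\mathfrak F_T$ with sign vector $a$. Suppose further that this holds for $v$ if $0$ is unstable, and for $v'$ if $a$ is unstable.*

*Call $s$ admissible if $(v^s_--v'_-)^+$ satisfies the order condition of Lemma 3.4 at each unstable end. Assume that all $s>s_0$ are admissible, where $-\infty\le s_0<\infty$. Then $s^*=\inf\{s:v^s\le v'\}$ is finite. If $s^*>s_0$, then $v^{s^*}$ and $v'$ touch.*

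**Proof.** Choose $R_0$ so that Lemma 3.4 applies both to $a-v'(-\,\cdot)$ at zero and to $v$ at infinity. Let $s$ be admissible, and suppose that $v^s\le v'$ on an interval $[x_1,x_2]$ with

$$x_1\le-R_0,\qquad x_2\ge R_0-s,\qquad x_2-x_1\ge R_0.$$

By the lemma, the supremum of $|(v^s-v')^+|$ on either side of this interval is at most half of its supremum on the other side. Hence $v^s\le v'$ everywhere.

Take $x_2=x_1+R_0$ so far to the left that $v'(x_2)>0$. The criterion then applies for all large $s$, so $s^*<\infty$. If $s^*=-\infty$, then $v(-\infty)\le v'(\infty)$, which the hypotheses exclude. Finally, if $s^*>s_0$ and $v^{s^*}<v'$ everywhere, then continuity shows that the criterion applies to some $s<s^*$. This is a contradiction. □

**Theorem 4.3.** *Assume* (S3) *and* (A1)–(A3). *Let $F,F'\in\mathfrak F_T$ have the same sign vector $a$, and let $v,v'$ be their profiles.*

(a) *If $A_0(F)\ge A_0(F')$ and $A_\infty(F)\le A_\infty(F')$, and not all four constants vanish, then $v\le v'$. In particular, a solution is determined by $a$ and $(A_0,A_\infty)$ whenever this pair is not $(0,0)$.*

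(b) *If $A_0A_\infty=0$ for both $F$ and $F'$, then $F'$ is a scaling of $F$. This is always the case if $\mathbb EN^+<1$ or if $a$ is stable.*

**Proof.** (a) All $s>0$ are admissible. Suppose $s^*>0$, so that $v^{s^*}$ and $v'$ touch.

If the $S_j$ take both signs, then $v^{s^*}=v'$ by Lemma 4.1. Together with the assumed inequalities, this forces all four constants to vanish. If all $S_j$ are a.s. positive, Lemma 4.1 and Corollary 3.5 give $A_0(F')=e^{\alpha_0s^*}A_0(F)>A_0(F)$. If all $S_j$ are a.s. negative, they give $A_\infty(F')<A_\infty(F)$. Each alternative is excluded. Hence $s^*\le0$ and $v\le v'$.

(b) If the same constant is positive for both solutions, rescale so that it agrees and apply (a). Otherwise we may assume $A_\infty(F)=0=A_0(F')$. Then every $s$ is admissible, and the $S_j$ take both signs by Corollary 3.5. Proposition 4.2 and Lemma 4.1 give $v'=v^{s^*}$. □

## 5. Existence of solutions

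For equilibria $a'<a$, let $\mathcal V(a,a')$ be the set of nonincreasing pairs with limits $a$ at $-\infty$ and $a'$ at $+\infty$. Define

$$r(a)=\sup\{\kappa>0:\ Qv(\cdot+\log\kappa)\ge v\text{ for some }v\in\mathcal V(a,0)\},$$

$$r^*(a,a')=\inf\{\kappa>0:\ Qv(\cdot+\log\kappa)\le v\text{ for some }v\in\mathcal V(a,a')\},$$

with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The map $v\mapsto Qv(\cdot+\log\kappa)$ is the map $Q$ for the weights $T/\kappa$. A subsolution in $\mathcal V(a,0)$ will be called an *$a$-front*.

Suppose that $0$ is stable. By (2.2), there is $\varepsilon_0>0$ such that $0$ is the only constant subsolution $b$ with $|b|\le2\varepsilon_0$. For nonincreasing $v$, put $x(v)=\inf\{x:|v(x)|\le\varepsilon_0\}$. To *center* $v$ means to replace it with $v(\cdot+x(v))$.

**Lemma 5.1.** *Suppose $\mathbb EN^+<1$.*

(a) *Let $v\not\equiv0$ be a nonincreasing subsolution with $|v(\infty)|\le2\varepsilon_0$. Suppose $v\le b$ for a constant supersolution $b\le\bar a$. Then $v(\infty)=0$, and there is an $a'$-front for some equilibrium $0<a'\le b$.*

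(b) *If $r(a)\ge1$, there is an $a'$-front for some equilibrium $0<a'\le a$.*

**Proof.** (a) The limit $v(\infty)$ is a constant subsolution and hence zero. The constants $Q^lv(-\infty)$ increase to an equilibrium $0<a'\le b$. Each $Q^lv$ is a subsolution that vanishes at $+\infty$. Translate it so that $|Q^lv(0)|\le\varepsilon_0$. The supremum of these translates is an $a'$-front.

(b) Take centered $a$-fronts for the weights $T/\kappa_l$, where $\kappa_l\uparrow1$, and let $v$ be a pointwise limit of a subsequence. Then $Qv(x-\eta)\ge v(x)$ for every $\eta>0$. Since $Qv$ is continuous, $v$ is a subsolution, and (a) applies. □

**Theorem 5.2.** *Assume* (S3) *and* (A1)–(A3), *and let $a\ne0$ be an equilibrium.*

(a) *Let $\mathbb EN^+<1$. A solution with sign vector $a$ exists if and only if $r(a')<1$ for all equilibria $0<a'<a$, and*

$$r(a)\ge1\ \text{ if $a$ is unstable},\qquad r(a)=1\ \text{ if $a$ is stable}.$$

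*If $r(a)>1$, such a solution has $A_0>0$. The set $\mathfrak F_T$ is either empty or consists of the scalings of one distribution.*

(b) *Let $\mathbb EN^+>1$ and let $a$ be stable. A solution with sign vector $a$ exists if and only if $r^*(a,0)\le1$ and $r^*(a,a')>1$ for all equilibria $0<a'<a$. It is unique up to scaling.*

**Proof.** (a) *Necessity.* Let $u$ be the profile of a solution with sign vector $a$. Clearly $r(a)\ge1$. By Corollary 3.5, some $S_j$ is positive with positive probability.

Suppose $r(a')\ge1$ for some $0<a'<a$. Lemma 5.1 gives a front $v\le a'$, which we may take continuous by applying $Q$. In Proposition 4.2 with $v'=u$, every $s$ is admissible. By Lemma 4.1, a translate of $v_-$ agrees with $u_-$ along a sequence tending to $-\infty$. This is impossible because $a'<a$.

Suppose next that $r(a)>1$ and $A_0=0$. Take a continuous $v\in\mathcal V(a,0)$ with $Qv(\cdot+c)\ge v$ for some $c>0$. Again every $s$ is admissible, and now the $S_j$ take both signs by Corollary 3.5. So $u$ is a translate of $v$, whence $u(\cdot+c)\ge u$. This is absurd. Thus $r(a)>1$ implies $A_0>0$, and in particular that $a$ is unstable.

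At most one equilibrium satisfies the stated conditions, so the last assertion of (a) follows from Theorem 4.3(b).

*Sufficiency.* By Lemma 5.1 there is an $a$-front $v_0$, and there is no $a'$-front with $0<a'<a$. It is enough to find a nonincreasing fixed point $u\le a$ of $Q$ such that

$$|u|\ge\varepsilon_0\ \text{ on }(-\infty,0),\qquad |u|\le\varepsilon_0\ \text{ on }(0,\infty).\tag{5.1}$$

Indeed, such a $u$ is a front, hence lies in $\mathcal V(a,0)$, and is the profile of a solution.

Let $a$ be unstable. By (2.2), $b_\delta=a-\delta\zeta$ is a constant supersolution for small $\delta>0$. Put $\varphi_\delta=a$ on $(-\infty,0)$ and $\varphi_\delta=b_\delta$ on $[0,\infty)$. Translate $v_0$ so that $v_0\le\varphi_\delta$, and define

$$v_{l+1}=\min(\varphi_\delta,Qv_l).$$

This is an increasing sequence of $a$-fronts. If $x(v_l)\to\infty$, a subsequential limit of the centered $v_l$ is a subsolution below $b_\delta$. Lemma 5.1(a) then gives an $a'$-front with $a'<a$, which is excluded.

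So $x(v_l)$ is bounded. The limit $u_\delta$ of the $v_l$ has finite $x(u_\delta)$ and satisfies $0\le Qu_\delta-u_\delta\le\delta\zeta$. A subsequential limit of the centered $u_\delta$, as $\delta\downarrow0$, is a fixed point satisfying (5.1).

Now let $a$ be stable and $r(a)=1$. Put $v_l=Q^lv_0$ and $x_l=x(v_l)$. Both sequences are nondecreasing. Suppose there are $p\in\mathbb N$ and $\eta>0$ with $x_{l+p}-x_l\ge\eta$ for all large $l$. Then $\tilde v=\limsup_lv_l(\cdot+x_l)$ is a nonzero subsolution with $\tilde v(\infty)=0$ and $Q^p\tilde v(\cdot+\eta)\ge\tilde v$. Consequently,

$$\max_{0\le l<p}Q^l\tilde v(\cdot+l\eta/p)$$

is a subsolution for the weights $e^{-\eta/p}T$. Lemma 5.1(a) for these weights gives $r(a')>1$ for some $0<a'\le a$, a contradiction.

Hence there are indices $l_p$ with $x_{l_p+p}-x_{l_p}\le1/p$. Let $w$ be a subsequential limit of the centered $v_{l_p}$. The iterates $Q^lw$ increase and all satisfy (5.1). Their limit is the required fixed point.

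(b) Interchange the ends. That is, apply Lemma 5.1 and the preceding arguments to the map $\widetilde Q$ of the end at zero, acting on pairs with values in $[0,a]$. Its constant fixed points are the pairs $a-a'$, its origin is stable, and $1/r^*(a,a')$ plays the role of $r(a-a')$.

For the obstacle take $b_\delta=a-(0,\delta)$, which is a supersolution of $\widetilde Q$ because $\mathbb EN^+>1$. For necessity, use Proposition 4.2 with $v=u$ and a continuous supersolution $v'\in\mathcal V(a,a')$, where $a'>0$. Corollary 3.5 and Lemma 4.1 give contact along a sequence tending to $+\infty$, which is impossible. Uniqueness is Theorem 4.3(b). □

## 6. Solutions for negative weights

We now turn to the random version of the case left open in [7, Section 5]. Let $N=n$ and let all weights be negative. Denote by $q$ the solution of $q+q^n=1$ in $(0,1)$.

Let $V_0$ equal $-1$ with probability $q$ and $1$ otherwise. Define $V_{l+1}\overset d=\min_jT_jV_{l,j}$, where the $V_{l,j}$ are independent copies of $V_l$, independent of $T$. Thus $V_l$ is the value of a two-player game of depth $l$ whose payoff is the product of the weights along the chosen path and a random terminal sign.

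**Theorem 6.1.** *Let $T_1,\dots,T_n$, $n\ge2$, be negative, with an arbitrary joint law whose marginals have no atoms. Then $|V_l|^{1/l}$ converges in probability to a constant $r\in[0,\infty)$, and*

$$\sup_{\theta>0}\Big(\mathbb E\sum_j|T_j|^{-\theta}\Big)^{-1/\theta}\le r\le\sup_{\theta>0}\Big(q^{n-1}\mathbb E\sum_j|T_j|^{-\theta}\Big)^{-1/\theta}.\tag{6.1}$$

*The set $\mathfrak F_T$ is nonempty if and only if $r\ge1$. It then consists of the scalings of one continuous distribution, for which $\mathbb P(W<0)=q$, and the equation*

$$q^{n-1}\,\mathbb E\sum_j|T_j|^{-\alpha}=1\tag{6.2}$$

*has a smallest positive solution $\alpha$. If $r>1$, then for some $C>0$,*

$$\mathbb P(0<W\le t)\sim\mathbb P(-t\le W<0)\sim Ct^\alpha\qquad(t\downarrow0).\tag{6.3}$$

**Proof.** An equilibrium satisfies $a_+=a_-^n$ and $a_-=1-(1-a_-^n)^n$. In the coordinate $\log(t/(1-t))$, each of the maps $t\mapsto t^n$ and $t\mapsto1-(1-t)^n$ has slope greater than $1$. So $\bar a=(q^n,q)$ is the only nonzero equilibrium, and it is unstable. Since $\mathbb EN^+=0$, conditions (A2) and (A3) hold. Moreover, $m_{\bar a}(\theta)=(q^{n-1}\mathbb E\sum_j|T_j|^{-\theta})^2$.

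Put $r=r(\bar a)$. Existence, uniqueness and (6.2) follow from Theorem 5.2 and Lemma 3.2. Applied to $T/\kappa$ with $\kappa\le r$, (6.2) gives the upper bound in (6.1). This bound is finite because $nq^{n-1}>1$. If $\mathbb E\sum_j|T_j|^{-\theta}\le1$, then $v_i(x)=(\bar a_i-e^{\theta x})^+$ is a front by (3.2). Scaling gives the lower bound in (6.1).

If $r>1$, then (6.2) is solvable for $T/\kappa$ with some $\kappa>1$, so $m_{\bar a}$ takes values below $1$. Hence $\mathbb EX>0$ and $h_0$ is bounded. As $A_0>0$, we obtain the relation for $\mathbb P(-t\le W<0)$ in (6.3). The other relation follows from the equation for $f_+$ in (3.1), by (3.2), (6.2) and dominated convergence.

It remains to identify $r$ as the limit of $|V_l|^{1/l}$. The profile of $V_l$ is $u_l=Q^l(\bar a\mathbf 1_{(-\infty,0)})$. By scaling, it suffices to show that $V_l\to0$ in probability if $r<1$, and that $(1/|V_l|)_l$ is tight if $r>1$.

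Let $r<1$ and $z_l=\max_{p\le l}x(u_p)$. Then $\limsup_lu_l(\cdot+z_l)$ is a subsolution, and it vanishes by Lemma 5.1(a). So $x(u_l)=z_l$ holds only finitely often, and $z_l$ is eventually constant. Therefore $u_l\to0$ pointwise.

Let $r>1$. Fix $\kappa\in(1,r)$, and let $v$ be the profile of a solution for $T/\kappa$, with exponent $\alpha$. Then $Qv=v(\cdot-\log\kappa)$. By (6.3) and Lemma 4.1, both applied to $T/\kappa$, the difference $Qv-v$ is positive everywhere, and both of its components are at least $ce^{\alpha x}$ for $x\le0$.

Take $\zeta$ as in (2.2) for the equilibrium $0$, and put

$$\tilde v=\big(v-\eta\zeta\mathbf 1_{[0,\infty)}\big)^+.$$

By (3.2), $Qv-Q\tilde v\le\eta\zeta$ on some half line $[L,\infty)$ that does not depend on $\eta$. Also, everywhere,

$$|Qv(x)-Q\tilde v(x)|\le C\eta\sum_j\mathbb P(S_j\le x)\le C\eta e^{\alpha x}.$$

So $\tilde v$ is a front for small $\eta>0$. It vanishes on a right half line, so one of its translates lies below $u_0$ and hence below every $u_l$. Since $|\tilde v(-\infty)|=1$, tightness follows. □

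For positive weights, the analog of (6.2) is sufficient for existence. Here it is not.

**Example 6.2.** Let the $S_j$ be i.i.d., uniform on $[1,2]$ with probability $1-\delta$ and uniform on $[-4,-3]$ with probability $\delta=n^{-1/2}$. From $q^n=(1-q^n)^n$ we get $1/(2n)<q^n\le n^{-1}\log n$ for $n\ge3$. At $\theta=\frac1{10}\log n$, therefore,

$$q^{n-1}\mathbb E\sum_j|T_j|^{-\theta}\le4n^{-1/10}\log n.$$

So (6.2) is solvable for large $n$.

Suppose a solution with profile $u$ exists, and choose $x$ with $u_+(x)\le1/(2n)$. By (2.1), $u_-(x+2)\le nu_+(x)\le1/2$. For large $n$, it follows that

$$u_+(x-1)\le(1-\delta/2)^n\le1/(2n).$$

Iterating gives $q^n=u_+(-\infty)\le1/(2n)$, a contradiction. Thus $\mathfrak F_T=\emptyset$ for all large $n$.

## 7. A two-parameter family of solutions

Our last result shows that both constants in Theorem 4.3 are needed.

**Theorem 7.1.** *There are weights satisfying* (S3) *and* (A1)–(A3), *with densities and with $|T_j|$ bounded away from $0$ and $\infty$, and a constant $C$ with the following property. Every pair with $A_0^{1/\alpha_0}A_\infty^{1/\alpha_\infty}\ge C$ belongs to exactly one solution with sign vector $\bar a$. Since this product is invariant under scaling, $\mathfrak F_T$ contains a continuum of scaling classes.*

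**Proof.** Let $K$ be a large integer and $\varepsilon=2/K$. With probability $1-\varepsilon$, take two negative weights with $S_j$ independent and uniform on $[40,41]$. With probability $\varepsilon$, take $K$ positive weights with $S_j$ independent and uniform on $[-2,-1]$. Let $S'$ and $S''$ have these two uniform laws. Note that $\mathbb EN^+=2$.

*Step 1: equilibria.* They solve

$$a_+=(1-\varepsilon)a_-^2+\varepsilon a_+^K,\qquad a_-=(1-\varepsilon)\big(1-(1-a_+)^2\big)+\varepsilon\big(1-(1-a_-)^K\big).$$

As $K\to\infty$, this system converges uniformly to that of Theorem 6.1 with $n=2$, and it converges in $C^1$ near $(q^2,q)$. So $\bar a$ is unstable, and all other equilibria are close to $0$.

A nonzero equilibrium close to $0$ satisfies $a_+\le a_-^2$ and $\varepsilon(1-(1-a_-)^K)\le a_-\le2a_-^2+\varepsilon$. Hence $\varepsilon/2<a_-\le3\varepsilon/2$. It is stable, because $m_a(0)=2(1-a_-)^{K-1}+O(\varepsilon)$ and

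$$2(1-1/K)^{K-1}\to2/e<3/4.$$

We call such equilibria *intermediate*. They lie strictly between the constant subsolution $\underline b=(0,\varepsilon/2)$ and the constant supersolution $\bar b=(\varepsilon^{3/2},2\varepsilon)$.

*Step 2: barriers at each end.* Put $b=\bar a-\underline b$ for the end at zero, and $b=\bar b$ for the end at infinity. Then $\widetilde Qb\le b$. For $0\le f\le b$ we have $\widetilde Qf\le Lf$, where $L$ is the following linear map. At zero,

$$L_if(y)=2\,\mathbb Ef_{-i}(y+S')+\tfrac34\,\mathbb Ef_i(y+S'').$$

At infinity,

$$L_-f(y)=2\,\mathbb Ef_+(y-S')+2\,\mathbb Ef_-(y-S''),\qquad L_+f(y)=2\varepsilon\,\mathbb Ef_-(y-S')+\varepsilon\,\mathbb Ef_+(y-S'').$$

Take $\theta_0=1/10$ and $\xi_0=(1,1)$ at zero, and $\theta_0=1$ and $\xi_0=(\sqrt\varepsilon,1)$ at infinity. For large $K$, in both cases $L$ maps $\xi_0e^{-\theta_0y}$ to a pair that is at most $\lambda\xi_0e^{-\theta_0y}$, with some $\lambda<1$.

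Let $\hat\nu(\theta)$ be the matrix of the Laplace transforms of the $\nu_{ik}$. It follows that $\hat\nu(\theta_0)\xi_0<\xi_0$. Hence $\alpha<\theta_0$ exists, $m<1$ on $(\alpha,\theta_0]$, and $h$ is bounded. Fix $\theta$ with $\alpha<\theta<\min(2\alpha,\theta_0)$. Choose vectors $\xi\ge0$ and $\xi'>0$ with

$$\xi_-=1,\qquad \hat\nu(\alpha)\xi=\xi,\qquad \hat\nu(\theta)\xi'<\xi'.$$

For $\eta>0$ define

$$\bar f(y)=\min\big(b,\ \xi_0e^{-\theta_0y}+\eta(\xi e^{-\alpha y}+\xi'e^{-\theta y})\big),\qquad g(y)=\eta\big(\xi e^{-\alpha y}-\xi'e^{-\theta y}\big)^+.$$

For small $\eta$, the pair $\bar f$ is a supersolution. To see this, note that $\widetilde Q\bar f\le b$, and that $\bar f=b$ on a left half line not depending on $\eta$. For large $y$, uniformly in $\eta\le1$, the linear part of $\widetilde Q$ leaves a margin of $c(e^{-\theta_0y}+\eta e^{-\theta y})$. This dominates the error $O(e^{-2\theta_0y}+\eta^2e^{-2\alpha y})$ from (3.2). On the remaining compact interval, use $L$ and take $\eta$ small.

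Similarly, $g$ is a subsolution for small $\eta$. Where $g\neq0$, the margin $c\eta e^{-\theta y}$ dominates the error $O(\eta^2e^{-2\alpha y})$. So $g_1(y)=\sup_{s\ge0}g(y+s)$ is a nonincreasing subsolution below $\bar f$. It equals a nonzero constant of order $\eta$ on a left half line.

Since the $Z_j$ are bounded, each iterate $\widetilde Q^lg_1$ is also constant on a left half line. These constants increase to the fixed point that corresponds to the intermediate equilibrium nearest to the end considered. Put $\underline f=\widetilde Q^lg_1$ with $l$ large. Then $\underline f\le\bar f$, and both $\underline f_-(y)$ and $\bar f_-(y)$ are asymptotic to $\eta e^{-\alpha y}$.

*Step 3: gluing.* Return to the variable $x$. Step 2 provides nonincreasing sub- and supersolutions $\underline u^0\le\bar u^0$ with limit $\bar a$ at $-\infty$, and $\underline u^\infty\le\bar u^\infty$ with limit $0$ at $+\infty$. The first two are constant on a right half line, where $\underline u^0=\underline b$ and $\bar u^0\le\bar b$. The last two are constant on a left half line, where $\underline u^\infty\ge\underline b$ and $\bar u^\infty=\bar b$. Moreover, $\underline u^\infty\le\bar u^0$ under all translations, because an intermediate equilibrium lies between them.

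Fix a translation of the second pair that makes it constant on $(-\infty,41]$. Translate the first pair to the left by any $D$ large enough to make it constant on $[-41,\infty)$. Define

$$\underline u=\begin{cases}\max(\underline u^0,\underline u^\infty),&x<0,\\ \underline u^\infty,&x\ge0,\end{cases}\qquad \bar u=\begin{cases}\bar u^0,&x<0,\\ \min(\bar u^0,\bar u^\infty),&x\ge0.\end{cases}$$

In each definition the two expressions agree on $[-41,41]$, and $|S_j|\le41$. So $\underline u$ is a subsolution, $\bar u$ is a supersolution, and $\underline u\le\bar u$.

The iterates $Q^l\underline u$ increase to a nonincreasing fixed point between them. This is the profile of a solution with sign vector $\bar a$. Its constant $A_\infty$ is positive and independent of $D$, while $A_0$ is a fixed positive multiple of $e^{\alpha_0D}$. Varying $D$ and rescaling gives all the pairs asserted. Uniqueness is Theorem 4.3(a). □
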